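\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PHb}{\mathscr{PH}^2_{\mathrm{uCB}}(M)}
\newcommand{\CEA}{C_{\mathrm{EA}}}
\newcommand{\Gap}{\mathrm{Gap}(f)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hf}{\hat f}
\newcommand{\hmu}{\hat\mu}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
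\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}

\title{SRB Measures of Expanding on Average Diffeomorphisms:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrasco, Obata, Saghin and Yang proved that an expanding on average partially
hyperbolic $C^2$ diffeomorphism, with two-dimensional center and positive exponent
gap, has finitely many ergodic hyperbolic SRB measures, and that their basins cover
almost every point. We give a short proof under the same hypotheses. We work on a
Grassmann bundle and measure contraction on the quotient by a plane, so no stable
direction has to be constructed. Existence, finiteness and the covering property
all come from one family of limit disks.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}

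Let $f$ be a diffeomorphism of a closed Riemannian manifold $M$. The \emph{basin}
of an invariant probability measure $\mu$ is
\[
\mathcal B(\mu)=\Big\{x\in M:\ \frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}\to\mu\Big\},
\]
and $\mu$ is \emph{physical} when this set has positive volume. By the work of
Sinai, Ruelle and Bowen, finitely many physical measures describe almost every orbit
of a $C^2$ Anosov diffeomorphism. Bonatti--Viana \cite{BV} and Alves--Bonatti--Viana
\cite{ABV} extended this picture to partially hyperbolic systems whose center is
nonuniformly contracted or nonuniformly expanded. Recently Carrasco, Obata, Saghin
and Yang \cite{COSY} treated a center that carries one exponent of each sign, with no
domination between the two. The purpose of this paper is to give a short proof of
their main theorem.

Following \cite{COSY}, let $\PHb$ be the set of $u$-center bunched partially
hyperbolic $C^2$ diffeomorphisms with $\dim E^c=2$. For such a map there are linear
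holonomies $h_{q,p}:E^c_p\to E^c_q$ between points of the same strong unstable leaf
$W^u(p)$. These notions are recalled in Section~\ref{sec:prelim}. We write $m^u$ for
the volume along strong unstable leaves.

\begin{definition}[\cite{COSY}]\label{def:EA}
A map $f\in\PHb$ is \emph{expanding on average} if there is $C>0$ such that
\begin{equation}\label{eq:EA}
\liminf_{n\to\infty}\frac1{n\,m^u(D)}\int_D
\log\frac{\|D_qf^n\,h_{q,p}v\|}{\|h_{q,p}v\|}\,dm^u(q)\ \ge\ C
\end{equation}
for all $p\in M$, all disks $D\subset W^u(p)$ centered at $p$ and all nonzero
$v\in E^c_p$. The largest such $C$ is denoted by $\CEA$, and the \emph{exponent gap} is
\[
\Gap=\CEA-\sup_{x\in M}\limsup_{n\to\infty}\frac1n\log\big|\det D_xf^n|_{E^c}\big|.
\]
\end{definition}

\begin{maintheorem}[{\cite[Theorem A]{COSY}}]\label{thm:A}
Let $f\in\PHb$ be expanding on average, with $\Gap>0$. Then $f$ has finitely many
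ergodic hyperbolic SRB physical measures $\mu_1,\dots,\mu_l$ such that
$\mathcal B(\mu_1)\cup\dots\cup\mathcal B(\mu_l)$ has full volume in $M$.
\end{maintheorem}

\subsection{A criterion without invariant splittings}

Partial hyperbolicity is used only to check a general criterion. Fix
$1\le k<\dim M$. Let $\pi:G\to M$ be the Grassmann bundle of tangent $k$-planes, and
let $\hf(x,F)=(f(x),D_xf(F))$. For $z=(x,F)\in G$ put
\[
a_n(z)=\log\big\|(D_xf^n|_F)^{-1}\big\|,\qquad
b_n(z)=\log\big\|D_xf^n:\ T_xM/F\to T_{f^n(x)}M/D_xf^n(F)\big\|.
\]
Thus $a_n<0$ says that $F$ is expanded, and $b_n<0$ says that the quotient by $F$ is
contracted. Both are continuous functions on $G$, and neither refers to a complement
of $F$.

\begin{maintheorem}\label{thm:B}
Let $f$ be a $C^2$ diffeomorphism of $M$. Suppose that there is a weak* compact set
$\cK$ of $\hf$-invariant probability measures on $G$ with the following properties.
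\begin{enumerate}
\item[\rm(H1)] If $\omega$ is a probability measure on $G$ that is absolutely
continuous with respect to volume, then every accumulation point of
$\frac1n\sum_{j=0}^{n-1}\hf^j_*\omega$ lies in $\cK$.
\item[\rm(H2)] For every $\hmu\in\cK$ we have
$\limsup_n\frac1n\max\{a_n,b_n\}<0$ at $\hmu$-almost every point.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:A} holds, and each $\mu_i$ has exactly $k$
positive Lyapunov exponents.
\end{maintheorem}

The idea is the following. Given an invariant set $A$ of positive volume, we iterate a
$k$-disk that meets $A$ in positive measure. At hyperbolic times its image contains
disks of a fixed size that lie almost entirely in $A$. Their limits are unstable disks
of an invariant measure, and Pesin theory for that measure provides stable manifolds
through them. By the Hopf argument, two disjoint sets defined by time averages cannot
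both fill disks close to such a limit. This gives finiteness, and the same limit disks
give the SRB property.

\subsection{Context and relation with other works}

The proof of Theorem~\ref{thm:A} in \cite{COSY} begins with a theory of projective
$u$-Gibbs measures and a large deviation estimate for them. These are used to build a
weak stable direction at Lebesgue almost every point. Existence and the covering
property are then obtained from a variant of the effective hyperbolicity theorem of
Climenhaga--Dolgopyat--Pesin \cite{CDP}. Finiteness comes from the continuity of the
center exponents, through uniform Pesin blocks as in Buzzi--Crovisier--Sarig \cite{BCS}.

We keep the first idea, that of lifting unstable leaves by holonomy, but need only one
inequality from that theory. Lemmas~\ref{lem:density} and~\ref{lem:PS} below are
versions of Proposition~3.1 and Lemma~4.3 of \cite{COSY}, the second going back to
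Pesin--Sinai \cite{PS}; both are proved here. None of the other steps above is needed.
Our external tools are the classical facts listed in Section~\ref{sec:prelim}. We do
not reprove the further results of \cite{COSY} on continuity of exponents and
exponential mixing.

The proof of Theorem~\ref{thm:B} adapts several known ideas. Hyperbolic times are due
to Alves \cite{Al} and rest on the lemma of Pliss \cite{Pl}. Their use to find disks
almost filled by an invariant set, followed by a Hopf argument, comes from \cite{ABV};
see also \cite{BV}. Measures on a compact space of disks appear in \cite{CDP}, and our
term $2a_n+b_n$ plays the role of the defect from domination in that paper. Lifts to
projective and Grassmann bundles are central to the work of Burguet \cite{Bu} and Ben
Ovadia--Burguet \cite{BB}, who use Yomdin theory and need higher regularity. Testing
the SRB property on leafwise null sets is close to the definition adopted in \cite{CLP}.
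Bai--Lin--Tian \cite{BLT} have related criteria without domination, which assume a
continuous invariant splitting.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the results that we quote. In Section~\ref{sec:EA} we
deduce Theorem~\ref{thm:A} from Theorem~\ref{thm:B}. The limit disks are built in
Section~\ref{sec:disks}, and Theorem~\ref{thm:B} is proved in Section~\ref{sec:SRB}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
For a function $\varphi$ on $G$ we write $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ\hf^j$,
and $\|\varphi\|$ for the supremum norm. We denote by $m$ the $k$-dimensional Hausdorff
measure on $M$. It restricts to the Riemannian volume on every injectively immersed
$C^1$ submanifold of dimension $k$. The letter $C$ stands for uniform constants that may
change from line to line.
\end{notation}

\subsection{Partial hyperbolicity and holonomies}

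A $C^2$ diffeomorphism $f$ is \emph{partially hyperbolic} if it preserves a continuous
splitting $TM=E^s\oplus E^c\oplus E^u$ into nontrivial bundles such that, for some
Riemannian metric, at every point and for all unit vectors $v^*\in E^*$,
\[
\|Dfv^s\|<\min\{1,\|Dfv^c\|\},\qquad \max\{1,\|Dfv^c\|\}<\|Dfv^u\|.
\]
It is \emph{$u$-center bunched} if moreover $\|Dfv^c\|/\|Dfw^c\|<\|Dfv^u\|$ for all unit
vectors $v^c,w^c\in E^c$ and $v^u\in E^u$ at the same point. Fix $\tau<1$ that bounds
$\|Df|_{E^s}\|$ and $\|Df^{-1}|_{E^u}\|$.

We use three facts. For the first two see \cite{PS} and \cite[Chapter 11]{BDV}. The
third is due to Saghin \cite{Sa}, and is already needed to state
Definition~\ref{def:EA}.

\begin{enumerate}
\item[(U1)] The leaves $W^u(x)$ tangent to $E^u$ are $C^2$, and their plaques vary
continuously in the $C^1$ topology. In a foliation box, the volume of $M$ is equivalent
to an integral of the volumes of the plaques.
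\item[(U2)] Let $W^u(x,1)$ be the unit ball about $x$ in its leaf, let
$B_n(y)=f^{-n}(W^u(f^n(y),1))$, and let $J^u_n(y)=|\det D_yf^n|_{E^u}|$. By bounded
distortion, there is $L>0$ such that
\[
L\,J^u_n(y)\,m^u(B_n(y))\ge1\qquad\text{for all }y\in M,\ n\ge0.
\]
\item[(U3)] If $f$ is $u$-center bunched, there are linear isomorphisms
$h_{q,p}:E^c_p\to E^c_q$, for $q\in W^u(p)$, with $h_{q',q}h_{q,p}=h_{q',p}$ and
$Df\circ h_{q,p}=h_{f(q),f(p)}\circ Df$. They depend continuously on $(p,q)$ as long as
the leaf distance from $p$ to $q$ stays bounded.
\end{enumerate}

\subsection{Pesin theory and SRB measures}

As in \cite{COSY}, an ergodic measure is a \emph{hyperbolic SRB measure} if it has no
zero Lyapunov exponent and its entropy is the sum of its positive exponents, counted
with multiplicity.

Let $f$ be any $C^2$ diffeomorphism and $\mu$ an invariant probability measure. An
Oseledets regular point $y$ has \emph{index $k$} if it has $k$ positive and $\dim M-k$
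negative exponents. We then write $E^+(y)$ for the sum of its expanding Oseledets
spaces. For any $y\in M$ let
\[
W^+(y)=\Big\{y':\ \limsup_{n\to\infty}\frac1n\log\dist(f^{-n}(y),f^{-n}(y'))<0\Big\}.
\]
There is an invariant Borel set $R(\mu)$ of points of index $k$, containing $\mu$-almost
all such points, for which the following hold. For (P1) and (P2) see \cite{Pe},
\cite{PuS} or \cite[Chapters 7 and 8]{BP}. Item (P3) is due to Ledrappier--Strelcyn
\cite{LS}.

\begin{enumerate}
\item[(P1)] For $y\in R(\mu)$, the set $W^+(y)$ is an injectively immersed $C^1$
manifold of dimension $k$.

\item[(P2)] (Absolute continuity.) Up to a $\mu$-null set, $R(\mu)$ is a countable union
of compact sets $\Lambda\subset R(\mu)$ with this property. Let $\cD$ be a family of
embedded $k$-disks of uniform size, bounded in $C^{1,1}$. Let $\Delta\in\cD$ be tangent
to $E^+(y)$ at an interior point $y\in\Lambda$. Then there are a neighborhood $V$ of $y$
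in $\Delta$, a $C^1$ neighborhood $\cU$ of $\Delta$ in $\cD$ and $L'>0$ such that, for
each $\Delta'\in\cU$, the local stable manifolds of the points of $\Lambda\cap V$ define a
holonomy map $\operatorname{hol}:\Lambda\cap V\to\Delta'$, and
\[
m(E)\le L'\,m(\operatorname{hol}(E))\qquad\text{for every Borel set }E\subset\Lambda\cap V.
\]

\item[(P3)] Let $\mu$ be ergodic with $\mu(R(\mu))=1$. There is a measurable partition
$\xi$ such that $\xi(x)\subset W^+(x)$ and $0<m(\xi(x))<\infty$ for $\mu$-almost every
$x$, which is subordinate to $W^+$ and defines a $\sigma$-finite Borel measure
\[
\lambda_\xi(E)=\int m(E\cap\xi(x))\,d\mu(x).
\]
If $\mu\ll\lambda_\xi$, that is, if the conditional measures of $\mu$ on the atoms of
$\xi$ are absolutely continuous, then $\mu$ is a hyperbolic SRB measure.
\end{enumerate}

\section{Consequences of the expanding on average property}\label{sec:EA}

In this section $f$ is as in Theorem~\ref{thm:A} and $k=\dim E^u+1$. The following
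proposition reduces Theorem~\ref{thm:A} to Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:reduction}
There is a compact set $\cK$ that satisfies {\rm(H1)} and {\rm(H2)}.
\end{proposition}

Let $X\subset G$ be the compact invariant set of planes $E^u_x\oplus\ell$, where
$\ell\subset E^c_x$ is a line. We denote its points by $(x,\ell)$ and put
$\psi(x,\ell)=\log\|D_xf|_\ell\|$. The \emph{lifted leaves}
\[
\widehat W(p,\ell)=\{(q,h_{q,p}\ell):q\in W^u(p)\}
\]
partition $X$ and are permuted by $\hf$, by (U3). Each projects bijectively onto a strong
unstable leaf. We use this bijection to lift the distance, the measure $m^u$ and the
objects in (U2). The integrand in \eqref{eq:EA} is $S_n\psi$ along a lifted leaf.

For a continuous function $g$ on $X$, let $\bar g(z)$ be the $m^u$-integral of $g$ over
the unit ball about $z$ in $\widehat W(z)$. By (U1) and (U3), $\bar g$ is continuous.
Define $\cK$ as the set of $\hf$-invariant probability measures $\hmu$ on $X$ such that
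\begin{equation}\label{eq:K}
\int g\,d\hmu\le L\int\bar g\,d\hmu\qquad\text{for every continuous }g\ge0.
\end{equation}
This condition is closed, so $\cK$ is compact.

\begin{lemma}\label{lem:density}
On every lifted leaf, $\limsup_n\frac1nS_n\psi\ge\CEA$ at $m^u$-almost every point.
\end{lemma}

\begin{proof}
Otherwise there are $c\in(0,\CEA)$ and a set $Z$ of positive measure in a lifted leaf on
which $\limsup_n\frac1nS_n\psi\le c$. Given $\varepsilon>0$, a small ball $D$ about a
density point of $Z$ satisfies $m^u(D\setminus Z)\le\varepsilon\,m^u(D)$. Since
$|S_n\psi|\le n\|\psi\|$, Fatou's lemma gives
\[
\limsup_{n\to\infty}\frac1{n\,m^u(D)}\int_DS_n\psi\,dm^u\le c+\varepsilon\|\psi\|.
\]
For small $\varepsilon$ this contradicts \eqref{eq:EA}.
\end{proof}

\begin{lemma}\label{lem:PS}
Let $\omega$ be a probability measure on $X$ that is absolutely continuous with respect
to the volume of $M$ times the angle measure on the fibers. Then every accumulation point
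of $\frac1n\sum_{j=0}^{n-1}\hf^j_*\omega$ lies in $\cK$.
\end{lemma}

\begin{proof}
Fix a continuous $g\ge0$. It is enough to prove that
\begin{equation}\label{eq:PS}
\limsup_{n\to\infty}\int(g-L\bar g)\circ\hf^n\,d\omega\le0.
\end{equation}
We first prove \eqref{eq:PS} for a measure $\varrho\,m^u$ on one lifted leaf, with
$\varrho\ge0$ continuous and compactly supported. Since $y\in B_n(x)$ if and only if
$x\in B_n(y)$, a change of variables and Fubini's theorem give
\[
\int(\bar g\circ\hf^n)\,\varrho\,dm^u
=\int g(\hf^n(y))\,\Big(J^u_n(y)\int_{B_n(y)}\varrho\,dm^u\Big)\,dm^u(y).
\]
The sets $B_n(y)$ have diameter at most $2\tau^n$. So by (U2), $L$ times the expression
in parentheses is at least $\varrho(y)-\varepsilon_n$, where $\varepsilon_n\to0$
uniformly on $\supp\varrho$. This proves \eqref{eq:PS} for $\varrho\,m^u$.

The integrands in \eqref{eq:PS} are uniformly bounded. Hence \eqref{eq:PS} extends by
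approximation to all $\varrho\ge0$ in $L^1(m^u)$, and then by Fatou's lemma to any finite
measure that is an integral of such leafwise measures. The given $\omega$ is of this form.
Indeed, consider a foliation box with plaques $\gamma_t$ and base points $p_t\in\gamma_t$.
Over this box, $X$ is parametrized by $(t,\ell,q)\mapsto(q,h_{q,p_t}\ell)$, with
$q\in\gamma_t$ and $\ell\subset E^c_{p_t}$. Linear isomorphisms preserve the class of the
angle measure. So by (U1), $\omega$ has a density with respect to an integral, over
$(t,\ell)$, of the volumes of the lifted plaques.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
To check (H2), let $\hmu\in\cK$. Inequality \eqref{eq:K} compares two finite measures, so
it also holds for indicator functions of Borel sets. Thus $\hmu$ vanishes on every Borel
set that is null in all lifted leaves. By Lemma~\ref{lem:density} and Birkhoff's theorem,
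$\frac1nS_n\psi$ converges $\hmu$-almost everywhere to a limit that is at least $\CEA$.
At $z=(x,\ell)$ the plane is $E^u\oplus\ell$ and the quotient is $E^s\oplus(E^c/\ell)$.
The angles between the three bundles are bounded below, so
\[
e^{a_n(z)}\le C\max\big\{\tau^n,\ e^{-S_n\psi(z)}\big\},\qquad
e^{b_n(z)}\le C\max\big\{\tau^n,\ |\det D_xf^n|_{E^c}|\,e^{-S_n\psi(z)}\big\}.
\]
Therefore $\limsup_n\frac1n\max\{a_n,b_n\}\le\max\{\log\tau,-\CEA,-\Gap\}<0$ almost
everywhere.

We turn to (H1). In each fiber of $G$, the planes $F$ that are transverse to
$E^s\oplus E^c$ and satisfy $F\cap E^s=\{0\}$ form an open set of full measure. Such a
plane can be written as
\[
F=F'\oplus\R(v^c+v^s),
\]
where $F'$ is a complement of $E^s\oplus E^c$, $v^s\in E^s$ and $0\ne v^c\in E^c$. The
line $\R v^c$ depends only on $F$, and we set $\Pi(x,F)=(x,\R v^c)\in X$. On each fiber
$\Pi$ is a submersion, because it is smooth and commutes with the action of
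$\mathrm{GL}(E^c_x)$, which is transitive on lines. So if $\omega$ is as in (H1), then
$\Pi_*\omega$ is as in Lemma~\ref{lem:PS}.

By domination, $Df^n(F')$ approaches $E^u$ and $\|Df^nv^s\|/\|Df^nv^c\|\to0$. Hence
$\dist(\hf^n(z),\hf^n(\Pi z))\to0$ for $\omega$-almost every $z$. The averages of $\omega$
and of $\Pi_*\omega$ thus have the same accumulation points, and these lie in $\cK$.
\end{proof}

\section{Hyperbolic times and unstable disks}\label{sec:disks}

From now on $f$, $k$ and $\cK$ are as in Theorem~\ref{thm:B}. The definitions below
involve positive constants $\rho,\kappa,\beta,\chi,C_*$, to be chosen in this section.
We will have $\kappa\rho\le1$, with $\rho$ much smaller than the injectivity radius.

A \emph{standard disk} centered at $(x,F)\in G$ is a set
\[
\Delta=\exp_x\{v+g(v):\ v\in F,\ \|v\|\le\rho\},
\]
where $g$ takes values in $F^\perp$, $g(0)=0$, $Dg(0)=0$ and $\operatorname{Lip}(Dg)\le\kappa$.
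By Arzel\`a--Ascoli, the space $\cD$ of standard disks with marked centers is compact in
the $C^1$ topology. The measure $m|_\Delta$ depends continuously on $\Delta\in\cD$.

\begin{definition}\label{def:disks}
A disk $\Delta\in\cD$ is \emph{unstable} if, for every $i\ge0$,
\begin{equation}\label{eq:unstable}
\max\{a_i,b_i\}\big(\hf^{-i}(y,T_y\Delta)\big)\le\beta-\chi i\qquad\text{for all }y\in\Delta.
\end{equation}
A Borel set $A\subset M$ \emph{fills} $\Delta$ if $\Delta$ is a limit of disks
$\Delta_j\in\cD$ with $m(\Delta_j\setminus A)\to0$. We denote by $\cP$ the set of
probability measures $P$ on $\cD$ that are supported on unstable disks and satisfy
\begin{equation}\label{eq:P}
\nu_P:=\int m|_\Delta\,dP(\Delta)\le C_*\,\mu
\end{equation}
for some $f$-invariant probability measure $\mu$.
\end{definition}

The unstable disks form a closed set and \eqref{eq:P} passes to weak* limits, so $\cP$ is
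compact. This section is devoted to the following statement.

\begin{proposition}\label{prop:disks}
The constants can be chosen so that, for every invariant Borel set $A\subset M$ of positive
volume, there is $P\in\cP$ such that $A$ fills every disk in $\supp P$.
\end{proposition}

\subsection{Frequency of hyperbolic times}

Put $\phi_n=\max\{a_n,\ b_n,\ 2a_n+b_n\}$. Each of the three sequences is subadditive, so
$\phi_{n+n'}\le\phi_n+\phi_{n'}\circ\hf^n$. Also $|\phi_n|\le Cn$.

\begin{lemma}\label{lem:varphi}
There are a continuous function $\varphi:G\to\R$ and $\beta,\chi>0$ such that
\begin{equation}\label{eq:varphi}
\phi_n\le S_n\varphi+\beta\quad\text{for all }n\ge0,\qquad
\int\varphi\,d\hmu\le-3\chi\quad\text{for all }\hmu\in\cK.
\end{equation}
\end{lemma}

\begin{proof}
By (H2) and Fatou's lemma, each $\hmu\in\cK$ satisfies $\int\phi_n\,d\hmu<0$ for some $n$.
This is an open condition on $\hmu$, so finitely many values of $n$ suffice for all of
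$\cK$. Let $N$ be their product and $\varphi=\phi_N/N$. By subadditivity and invariance,
$\int\varphi\,d\hmu<0$ on $\cK$, and compactness gives $\chi$.

For each residue $s$ modulo $N$, cut $[0,n)$ at the integers congruent to $s$. This gives
\[
\phi_n\le\sum_{0\le j<n,\ j\equiv s}\phi_N\circ\hf^j+CN.
\]
Averaging over $s$ yields the first inequality, with $\beta=CN$.
\end{proof}

We call $n\ge1$ a \emph{hyperbolic time} of $z\in G$ if
\[
S_i\varphi(\hf^{n-i}(z))\le-2\chi i\qquad\text{for all }0\le i\le n.
\]
Fix finitely many smooth charts $\Theta:\R^k\times\R^{\dim M-k}\to M$ such that the images
of the unit ball cover $M$. A \emph{flat disk} is a set
\[
D_t=\Theta\{(s,Qs+c):\|s\|<2\},\qquad t=(Q,c),
\]
with $Q$ linear, $\|Q\|<1$ and $\|c\|<2$. For a point $x$ of a flat disk $D$ we write
$\hat x=(x,T_xD)$. The maps $x\mapsto\hat x$ have uniformly bounded derivatives.

\begin{lemma}\label{lem:pliss}
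Let $\theta=\chi/\|\varphi\|$, and let $A\subset M$ be a Borel set of positive volume.
There are a flat disk $D$ and a compact set $K\subset A\cap D$ with $m(K)>0$ such that the
compact sets $H_j=\{x\in K: j\text{ is a hyperbolic time of }\hat x\}$ satisfy
\[
\limsup_{n\to\infty}\frac1n\sum_{j=1}^nm(H_j)\ge\theta\,m(K).
\]
\end{lemma}

\begin{proof}
Take a compact set $A_0\subset A$ of positive volume in the image of the unit ball by one
chart, and let $K_t=A_0\cap D_t$. Let $\omega_t$ be the image of $m|_{K_t}$ under
$x\mapsto\hat x$. Since $(s,Q,c)$ are smooth coordinates on an open subset of $G$, the
measure $\omega=\int\omega_t\,dt$ is finite, nonzero and absolutely continuous. By Fatou's
lemma, (H1) and \eqref{eq:varphi},
\[
\int\Big(\liminf_{n\to\infty}\frac1n\int S_n\varphi\,d\omega_t\Big)dt
\le\liminf_{n\to\infty}\frac1n\int S_n\varphi\,d\omega\le-3\chi\int m(K_t)\,dt.
\]
So for some $t$, the set $K=K_t$ has $m(K)>0$ and
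\begin{equation}\label{eq:onedisk}
\liminf_{n\to\infty}\frac1n\int_KS_n\varphi(\hat x)\,dm(x)\le-3\chi\,m(K).
\end{equation}

Now we use Pliss' argument. For $x\in K$ let $u_j=-S_j\varphi(\hat x)-2\chi j$. Then $j$ is
a hyperbolic time exactly when $u_j=\max_{0\le i\le j}u_i$. This running maximum starts at
$0$ and grows only at hyperbolic times, each time by at most $\|\varphi\|$. Hence
\[
-S_n\varphi(\hat x)-2\chi n\le\|\varphi\|\cdot\#\{1\le j\le n:\ x\in H_j\}.
\]
Integrate over $K$ and apply \eqref{eq:onedisk}.
\end{proof}

\subsection{Geometry at hyperbolic times}

Give $G$ a Riemannian metric for which $\pi$ is a Riemannian submersion. The kernel of
$D\pi$ at $z=(x,F)$ is $\operatorname{Hom}(F,T_xM/F)$. On this kernel $D\hf^i$ acts by
composing with $(Df^i|_F)^{-1}$ on the right and with the quotient map on the left. Thus
\begin{equation}\label{eq:vertical}
\|D_z\hf^i\eta\|\le Ce^{a_i(z)+b_i(z)}\|\eta\|\qquad\text{whenever }D\pi(\eta)=0,
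\end{equation}
with $C$ independent of $i$. Note that $\hf$ is $C^1$, since $f$ is $C^2$.

For a flat disk $D$ and $y\in D$, let $J_n(y)=|\det D_yf^n|_{T_yD}|$. Let $V_n(x,r)$ be the
closed ball of radius $r$ about $f^n(x)$ for the intrinsic distance of $f^n(D)$.

\begin{lemma}\label{lem:geometry}
There are $r,C_1,C_2>0$ with the following property. Let $D$ be a flat disk, $x\in D$, and
$n$ a hyperbolic time of $\hat x$. Then, whenever $f^n(y)\in V_n(x,r)$:
\begin{enumerate}
\item[\rm(a)] $S_i\varphi(\hf^{n-i}(\hat y))\le-\chi i$ for $0\le i\le n$;
\item[\rm(b)] for $0\le j\le n$, the map $f^n(D)\to G$ given by
$f^n(y')\mapsto\hf^j(\hat y')$ has derivative of norm at most $C_1e^{-\chi(n-j)}$ at $f^n(y)$;
\item[\rm(c)] $\dist_D(x,y)\le2rC_1e^{-\chi n}$ and $C_2^{-1}\le J_n(y)/J_n(x)\le C_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (a) implies (b), at any $y\in D$. Write $z_l=\hf^l(\hat y)$. Let $w_0$ be
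tangent at $z_0$ to the lift $\{\hat y':y'\in D\}$, and put
\[
w_l=D\hf^lw_0,\qquad v_l=D\pi(w_l).
\]
Let $\eta_l$ be the orthogonal projection of $w_l$ to the kernel of $D\pi$, so that
$\|w_l-\eta_l\|=\|v_l\|$. Put $\sigma_0=\eta_0$ and $\sigma_l=\eta_l-D\hf\eta_{l-1}$. Then
$\|\sigma_0\|\le C\|v_0\|$ because $D$ is flat. For $l\ge1$, the vector $\sigma_l$ is the
projection of $D\hf(w_{l-1}-\eta_{l-1})$ to the kernel, so
$\|\sigma_l\|\le C\|v_{l-1}\|\le C\|v_l\|$. Moreover
\[
\eta_j=\sum_{l=0}^jD\hf^{j-l}\sigma_l,\qquad
\|v_l\|\le e^{a_{j-l}(z_l)+a_{n-j}(z_j)}\|v_n\|\quad(l\le j\le n).
\]
Using \eqref{eq:vertical}, then \eqref{eq:varphi}, then (a), we get
\begin{align*}
\|w_j\|\le\|v_j\|+\|\eta_j\|
&\le C\sum_{l=0}^je^{(2a_{j-l}+b_{j-l})(z_l)+a_{n-j}(z_j)}\|v_n\|\\
&\le Ce^{2\beta}\sum_{l=0}^je^{S_{n-l}\varphi(z_l)}\|v_n\|
\le C_1e^{-\chi(n-j)}\|v_n\|.
\end{align*}
This is (b).

Choose $r$ so that the values of $\varphi$ at points within distance $2rC_1$ differ by at
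most $\chi/2$. Consider a path in $f^n(D)$ of length less than $2r$ that starts at $f^n(x)$.
Condition (a) is closed and holds at the initial point. Suppose it holds along the path up
to a point $f^n(y)$. Integrating (b) along the path gives
\begin{equation}\label{eq:shadow}
\dist(\hf^j(\hat y),\hf^j(\hat x))\le2rC_1e^{-\chi(n-j)}\qquad(0\le j\le n).
\end{equation}
Since $n$ is a hyperbolic time of $\hat x$, it follows that (a) holds at $y$ with
$\frac32\chi$ in place of $\chi$. So (a) persists a little further. By connectedness, (a),
(b) and \eqref{eq:shadow} hold along the whole path, and hence on $V_n(x,r)$.

The first bound in (c) comes from integrating (b) with $j=0$. The second follows from
\eqref{eq:shadow}, because $\log J_n(y)$ is the Birkhoff sum at $\hat y$ of the $C^1$ function
$(x,F)\mapsto\log|\det D_xf|_F|$.
\end{proof}

\begin{lemma}\label{lem:graph}
There are $\kappa>0$ and $\rho\in(0,r/10)$ such that the following holds. If $x$ and $n$ are
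as in Lemma~\ref{lem:geometry} and $V_n(x,r)$ is compact, then $V_n(x,2\rho)$ contains a
standard disk $\Delta_n(x)$ centered at $\hf^n(\hat x)$, and $m(V_n(x,4\rho))\le1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geometry}(b) with $j=n$, the tangent plane of $f^n(D)$ varies at a
uniformly bounded rate along $V_n(x,r)$. Use normal coordinates at $f^n(x)$, and let $F$ be
the tangent plane at that point. If $\rho$ is small, the orthogonal projection
$V_n(x,10\rho)\to F$ is a local diffeomorphism that changes lengths by less than ten percent.
By compactness, the radial segments of length $5\rho$ in $F$ can be lifted. So $f^n(D)$
contains the graph of a function $g$ over the ball of radius $5\rho$ in $F$. The Lipschitz
constant of $Dg$ is bounded by some $\kappa$ that depends only on $C_1$ and $M$.

By uniqueness of lifts, a path of length less than $4.5\rho$ from $f^n(x)$ stays in this
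graph. For small $\rho$ the graph has volume at most $1$, and $\kappa\rho\le1$. The part of
the graph over the ball of radius $\rho$ is the required disk.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:disks}}

Take $D$, $K$ and $H_n$ from Lemma~\ref{lem:pliss}. Let $K_n$ be the closed
$2rC_1e^{-\chi n}$-neighborhood of $K$ in $D$. Since $K$ is compact, $K_n$ is compact for
all $n$ beyond some $n_0\ge1$, and $m(K_n\setminus K)\to0$. For $n\ge n_0$ and $x\in H_n$, the
ball $V_n(x,r)$ is a closed subset of $f^n(K_n)$, by Lemma~\ref{lem:geometry}(c). So
Lemma~\ref{lem:graph} defines a continuous map $\Delta_n:H_n\to\cD$. We claim that
\begin{equation}\label{eq:smear}
\int_{H_n}m|_{\Delta_n(x)}\,dm(x)\le C_2^2\,f^n_*(m|_{K_n}).
\end{equation}

Both sides have densities with respect to the volume of $f^n(D)$. At $f^n(y)$, the density
on the right is $C_2^2\mathbf 1_{K_n}(y)/J_n(y)$. By Fubini's theorem, the density on the
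left is $m(Z_y)$, where
\[
Z_y=\{x\in H_n:\ f^n(y)\in\Delta_n(x)\}.
\]
Suppose that $Z_y$ contains a point $x_0$. Then $y\in K_n$ and
$f^n(Z_y)\subset V_n(x_0,4\rho)$. By Lemmas~\ref{lem:graph} and~\ref{lem:geometry}(c),
\[
1\ge m(f^n(Z_y))=\int_{Z_y}J_n\,dm\ge C_2^{-2}J_n(y)\,m(Z_y),
\]
which proves \eqref{eq:smear}.

Now define measures on $\cD$ and on $M$ by
\[
P_n=\frac1{n\,m(K)}\sum_{j=n_0}^n(\Delta_j)_*(m|_{H_j}),\qquad
\mu_n=\frac1{n\,m(K)}\sum_{j=n_0}^nf^j_*(m|_{K_j}).
\]
By \eqref{eq:smear}, $\nu_{P_n}\le C_2^2\mu_n$. Replacing each $K_j$ by $K$ changes $\mu_n$
by a measure whose mass tends to zero. This has two consequences: every accumulation point
of $\mu_n$ is an invariant probability measure, and $\mu_n(M\setminus A)\to0$, because
$f^j(K)\subset A$.

The measures $P_n$ have mass at most $1$. By Lemma~\ref{lem:pliss}, along a subsequence we
have $P_n\to P'$ with $P'(\cD)\ge\theta$, and $\mu_n\to\mu$. Then $P=P'/P'(\cD)$ satisfies
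\eqref{eq:P} with $C_*=C_2^2/\theta$, which does not depend on $A$.

For fixed $i$, the disks that satisfy \eqref{eq:unstable} form a closed set. It contains
$\Delta_j(x)$ for all $j\ge i$, by Lemma~\ref{lem:geometry}(a) and \eqref{eq:varphi}. Its
complement therefore has $P_n$-measure at most $i/n$, and $P$-measure zero. Thus $P$ is
supported on unstable disks, and $P\in\cP$.

Finally, let $\cU\subset\cD$ be an open set that meets $\supp P$. Along the subsequence we
have $\liminf P_n(\cU)>0$, whereas
\[
\int m(\Delta\setminus A)\,dP_n(\Delta)\le C_2^2\,\mu_n(M\setminus A)\to0.
\]
So $\inf_{\Delta\in\cU}m(\Delta\setminus A)=0$. Hence $A$ fills every disk in $\supp P$.\qed

\section{Finiteness and existence of SRB measures}\label{sec:SRB}

Here we prove Theorem~\ref{thm:B}. Let $\cE(x)$ be the limit of
$\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$ when it exists, and let $\cE(x)=\infty$ otherwise.
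This is a Borel map into the compact metric space formed by the probability measures on $M$
and an isolated point $\infty$. It is constant on orbits and on stable manifolds. We call a
set \emph{saturated} if it is the preimage under $\cE$ of a Borel set.

\subsection{The Hopf argument}

\begin{lemma}\label{lem:index}
Let $\Delta$ be an unstable disk and $y\in\Delta$. Then $\Delta\subset W^+(y)$. If $y$ is
Oseledets regular, then it has index $k$ and $T_y\Delta=E^+(y)$.
\end{lemma}

\begin{proof}
By the bound on $a_i$ in \eqref{eq:unstable}, $Df^{-i}$ multiplies the length of vectors
tangent to $\Delta$ by at most $e^{\beta-\chi i}$. This gives the first claim. By the bound
on $b_i$,
\[
\|D_yf^{-i}v\|\ge e^{\chi i-\beta}\dist(v,T_y\Delta)\qquad\text{for all }v\in T_yM.
\]
So under backward iteration the vectors in $T_y\Delta$ decay exponentially, and all other
vectors grow exponentially. This gives the second claim.
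\end{proof}

\begin{lemma}\label{lem:hopf}
Let $P\in\cP$. For $P$-almost every $\Delta$ there are a set $\Gamma\subset\Delta$ with
$m(\Gamma)>0$ and an open neighborhood $\cU$ of $\Delta$ in $\cD$ with this property: if a
saturated set $A$ fills some disk of $\cU$, then $m(\Gamma\setminus A)=0$.
\end{lemma}

\begin{proof}
Let $\mu$ be as in \eqref{eq:P}. Then $\nu_P$-almost every point is Oseledets regular. By
Lemma~\ref{lem:index} it has index $k$, so it lies in one of the countably many sets
$\Lambda$ that (P2) provides for $\mu$. Therefore $P$-almost every $\Delta$ satisfies
$m(\Delta\cap\Lambda)>0$ for some such $\Lambda$.

Choose an interior point $y$ of $\Delta$ in the support of $m|_{\Delta\cap\Lambda}$. Then
$y\in\Lambda$ and $T_y\Delta=E^+(y)$. Take $V$, $\cU$ and $L'$ from (P2), with $\cU$ open, and
let $\Gamma=\Lambda\cap V$. If $A$ is saturated, the stable holonomy sends
$\Gamma\setminus A$ into $\Delta'\setminus A$. Hence
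\[
m(\Gamma\setminus A)\le L'\,m(\Delta'\setminus A)\qquad\text{for all }\Delta'\in\cU.
\]
If $A$ fills a disk of $\cU$, the infimum of the right-hand side is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\noindent\textbf{Step 1: the measure $\cE_*\vol$ has finite support.}
If not, there are infinitely many pairwise disjoint open sets that meet its support. Their
preimages $A_1,A_2,\dots$ are disjoint saturated sets of positive volume. Let $P_i\in\cP$ be
given by Proposition~\ref{prop:disks} for $A_i$. After passing to a subsequence,
$P_i\to P\in\cP$. Choose $\Delta\in\supp P$ to which Lemma~\ref{lem:hopf} applies, with its
sets $\Gamma$ and $\cU$. For all large $i$ we have $P_i(\cU)>0$, so $A_i$ fills a disk of $\cU$
and $m(\Gamma\setminus A_i)=0$. This is impossible, since the $A_i$ are disjoint and
$m(\Gamma)>0$.

Thus there are finitely many values $\alpha$ such that the sets $\cE^{-1}(\alpha)$ have
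positive volume and cover almost all of $M$. It remains to show that each such $\alpha$ is an
ergodic hyperbolic SRB measure with $k$ positive exponents. Fix one, and let
$A=\cE^{-1}(\alpha)$. Take $P$ from Proposition~\ref{prop:disks} and $\mu$ as in \eqref{eq:P}.

\medskip
\noindent\textbf{Step 2: $\alpha$ is an ergodic hyperbolic measure.}
The set $A$ fills every disk in $\supp P$. By Lemma~\ref{lem:hopf}, $m(\Delta\cap A)>0$ for
$P$-almost every $\Delta$. So $\nu_P(A)>0$, and hence $\mu(A)>0$. By the ergodic decomposition
theorem, $\cE(x)$ is an ergodic measure for $\mu$-almost every $x$, and $\mu=\int\cE(x)\,d\mu(x)$.
It follows that $\alpha$ is an ergodic measure, that $A=\mathcal B(\alpha)$, and that
$\mu|_A=\mu(A)\,\alpha$. Therefore
\begin{equation}\label{eq:dom}
0\ne\nu_P|_A\le C_*\,\alpha.
\end{equation}
Since $\nu_P$-almost every point has index $k$, the points of index $k$ have positive
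$\alpha$-measure. By ergodicity they have full $\alpha$-measure.

\medskip
\noindent\textbf{Step 3: $\alpha$ is an SRB measure.}
Let $R=R(\alpha)$, and let $\xi$ and $\lambda_\xi$ be given by (P3) for $\alpha$. We take a Borel
set $E$ with $\lambda_\xi(E)=0$ and show that $\alpha(E)=0$. There is a Borel set $Y\subset R$ of
full $\alpha$-measure such that, for all $x\in Y$,
\[
\xi(x)\subset W^+(x),\qquad m(\xi(x))>0,\qquad m(E\cap\xi(x))=0.
\]
Let $y\in R$. The atoms $\xi(x)$ with $x\in Y\cap W^+(y)$ are subsets of $W^+(y)$ of positive
volume. By (P1) there are only countably many of them, so $m(E\cap Y\cap W^+(y))=0$. Consequently
the invariant set
\[
E^*=\bigcup_{j\in\mathbb Z}f^j(E\cap Y)\subset R
\]
also has measure zero in $W^+(y)$, for every $y\in R$.

An unstable disk that meets $E^*$ is contained in one of these manifolds, by
Lemma~\ref{lem:index}. Hence $\nu_P(E^*)=0$, and \eqref{eq:dom} gives $\alpha(M\setminus E^*)>0$.
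By ergodicity $\alpha(E^*)=0$, so $\alpha(E)=0$. Thus $\alpha\ll\lambda_\xi$, and (P3) shows that
$\alpha$ is a hyperbolic SRB measure.

This proves Theorem~\ref{thm:B}. Together with Proposition~\ref{prop:reduction}, it proves
Theorem~\ref{thm:A}.\qed

\begin{remark}
There are no other ergodic hyperbolic SRB measures. Indeed, every such measure is physical
\cite{Le,PuS}, and distinct measures have disjoint basins.
\end{remark}

\end{document}
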